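# Recovering a potential or a wave speed from one boundary measurement when the initial state has zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bukhgeim–Klibanov method determines a coefficient of a wave equation from one boundary measurement, provided the initial state (for a speed, its Laplacian) vanishes nowhere. We prove, in every dimension, that uniqueness persists for three classes of zeros of arbitrarily high order. They include the zeros of all Morse functions, of all finite products of submersions, and of all eigenfunctions of an arbitrary reference medium. For eigenfunctions, and for an open dense set of initial states, we also obtain Hölder and Lipschitz stability. The proof combines a localized hyperbolic Carleman estimate with new Carleman estimates for the degenerate elliptic operators that map the unknown coefficient to high time derivatives of the solution at $t=0$.

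## 1. Statement of the problem and results

### 1.1. Introduction

This article concerns the recovery of the potential $q$ in $\partial_t^2u-\Delta_gu+qu=0$, or of the speed $c$ in $\partial_t^2u-c^2\Delta_gu=0$, from the lateral Cauchy data of one solution with known initial state $(\theta,0)$. We allow $\theta$, respectively $\Delta_g\theta$, to vanish and change sign where the coefficient is unknown.

Uniqueness for such problems goes back to Bukhgeim and Klibanov [BK]. Stability was proved in [Y, IY1]; see also [BY]. Stefanov and Uhlmann [SU] treated regions foliated by strictly convex hypersurfaces. These results assume $\theta\neq0$, respectively $\Delta_g\theta\neq0$, throughout the region of interest. This is restrictive: if $\theta\not\equiv0$ is compactly supported, then $\Delta_g\theta$ must change sign. Removing the assumption is described as an open problem in Klibanov's survey [K], and again in [Ma].

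The closest results known to us are the following. Imanuvilov and Yamamoto [IY2] allow finitely many simple zeros, for one-dimensional equations of first order in time, by means of transformation operators. Ammari, Choulli and Triki [ACT] take for $\theta$ the first Dirichlet eigenfunction of one of the two operators being compared. The variables then separate, and Hardy's inequality handles the boundary zeros. In [Ma] the assumption is lifted when the initial state is the unknown potential itself. A different approach uses zero initial data and a specially constructed source [FK]. In the present work the dimension is arbitrary, and $\theta$ need not be related to either coefficient.

Our starting point is the scheme used for waveguides by Cristofol, Li and Soccorsi [CLS]. They choose a weight whose superlevel sets are compact and reach the boundary only where it is observed. A hyperbolic Carleman estimate then controls $\partial_t^2(u_1-u_2)(\cdot,0)$. This trace is a differential operator applied to the unknown, and a stationary Carleman estimate with the same weight inverts that operator.

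In our setting the operator is multiplication by a function with zeros, so it has no bounded inverse. We use instead the trace $\partial_t^{2J}(u_1-u_2)(\cdot,0)$ with $J$ large. It is given by an operator $\mathcal L_J$ of order $2J-2$, whose principal symbol degenerates on the same zeros. We show that $\mathcal L_J$ nevertheless satisfies a Carleman estimate. A higher time derivative and a third order stationary operator already appear, for nondegenerate data, in [KY].

Section 2 studies the initial traces. Section 3 contains the Carleman estimates, and Section 4 proves the main results.

### 1.2. Settings

#### 1.2.1. Notations

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be an open set with smooth boundary, possibly unbounded, and let $g$ be a smooth Riemannian metric on $\overline\Omega$. Let $\Gamma$ be a bounded, relatively open subset of $\partial\Omega$, and put $\Sigma:=\Gamma\times(0,T)$. Coefficients and solutions are real valued. The symbol $\|\cdot\|$ denotes an $L^2$ norm. A function is *flat* at a point if all its derivatives, including the one of order zero, vanish there.

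#### 1.2.2. The two inverse problems

For $k=1,2$, let $u_k\in C^\infty(\overline\Omega\times[0,T])$ satisfy
$$\partial_t^2u_k=A_ku_k,\qquad u_k(\cdot,0)=\theta,\qquad\partial_tu_k(\cdot,0)=0.\tag{1.1}$$
No boundary condition is imposed. We treat two cases together.

- **Potential:** $A_k=\Delta_g-q_k$, with $q_k\in C^\infty(\overline\Omega)$. We set $f:=q_2-q_1$, $a:=\theta$ and $\mathfrak g:=g$.
- **Speed:** $A_k=c_k^2\Delta_g$, with $0<c_k\in C^\infty(\overline\Omega)$. We set $f:=c_1^2-c_2^2$, $a:=\Delta_g\theta$ and $\mathfrak g:=c_1^{-2}g$.

#### 1.2.3. Admissible geometries and initial states

We make the usual convexity assumption. There is $\rho\in C^\infty(\overline\Omega)$ such that $D:=\{\rho\ge0\}$ is compact, $D\cap\partial\Omega\subset\Gamma$, and
$$d\rho\neq0,\qquad\operatorname{Hess}_{\mathfrak g}\rho>2\mathfrak g,\qquad\rho<T^2\quad\text{on }D.\tag{1.2}$$
We write $D_\varepsilon:=\{\rho\ge\varepsilon\}$.

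For example, let $\Omega$ be bounded, $\mathfrak g$ Euclidean, $\Gamma=\partial\Omega$, $x_0\notin\overline\Omega$ and $T>\max_{\overline\Omega}|x-x_0|$. Then $\rho=\beta|x-x_0|^2$ is suitable for $\beta$ slightly larger than $1$.

The geometry of [CLS] is also covered. Take $\Omega=\omega\times\mathbb R$ with $\omega$ bounded, and $\mathfrak g=c_1^{-2}dx^2$ with $c_1,\nabla c_1$ bounded and $\inf\partial_1c_1>0$. Put $\rho_0=M-x_1-\varepsilon x_n^2$, where $M>\sup_\omega x_1$. If $d\rho_0(X)=0$, then
$$\operatorname{Hess}_{\mathfrak g}\rho_0(X,X)=-2\varepsilon X_n^2+c_1^{-1}(\partial_1c_1+2\varepsilon x_n\partial_nc_1)|X|^2.$$
For small $\varepsilon$ this form is positive definite on $\{\rho_0\ge0\}$. Hence a large multiple of $e^{\beta\rho_0}-1$ satisfies (1.2) when $\beta$, $T$ and $\Gamma$ are large.

A zero $p\in\overline\Omega$ of $a$ is called *admissible* if it is of at least one of the following types. Neighborhoods are taken in $\overline\Omega$.

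- **Nodal type.** The function $a$ is not flat at $p$, and $\Delta_ga=Ya+Va$ near $p$ for some smooth vector field $Y$ and smooth function $V$.
- **Product type.** Near $p$ we have $a=b_1\cdots b_m$, with $b_i$ smooth and $db_i(p)\neq0$. The factors may coincide or have tangent zero sets.
- **Ordinary type.** The Taylor series of $a$ at $p$ is nonzero, and its first nonzero homogeneous term has no critical point in $\mathbb R^n\setminus\{0\}$.

A simple zero is of all three types. It is of nodal type because $1$ belongs locally to the ideal generated by $a$ and its first derivatives. By Sard's theorem, the states $\theta$ for which $a$ has only simple zeros in $D$ form an open dense set. For the speed, apply that theorem to $\Delta_g\theta/\Delta_ge^{\beta\rho}$ with $\beta$ large. Every zero of a Morse function is ordinary.

Let $\theta$ be any Dirichlet or Neumann eigenfunction of a smooth operator $c_0^2\Delta_g-q_0$ in a bounded connected domain. All its zeros are of nodal type, however singular its nodal set may be. Indeed, they have finite order by strong unique continuation [AKS], applied after reflection at the boundary as in [DF]. If $q_0=0$ and the eigenvalue is nonzero, the same holds for $\Delta_g\theta$, which is $\theta$ times a nonvanishing function.

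#### 1.2.4. Main results

**Theorem 1.1.** *Assume (1.1) and (1.2), and suppose that every zero of $a$ in $\{\rho>0\}\cap\operatorname{supp}f$ is admissible. If $u_1=u_2$ and $\partial_\nu u_1=\partial_\nu u_2$ on $\Sigma$, then $f=0$ in $\{\rho>0\}$.*

The coefficients are not assumed to agree near $\Gamma$, and $a$ may vanish on all of $\Gamma$.

To state the stability result, put
$$\mathcal E_j:=\|\partial_t^{2j-1}(u_1-u_2)\|_{H^2(\Sigma)}+\|\partial_t^{2j-1}\partial_\nu(u_1-u_2)\|_{H^1(\Sigma)}.$$

**Theorem 1.2.** *Assume (1.1) and (1.2). Let $K\subset D$ be a compact set in which all zeros of $a$ are of nodal type and of order at most $m$, where $m\ge1$. Put $J=m+n+1$. Suppose that $D\cap\operatorname{supp}f\subset K$ and that $f$ is flat on $\Gamma$. Then for every $\varepsilon>0$ there are $C>0$ and $\kappa\in(0,1)$ such that*
$$\|f\|_{L^2(D_\varepsilon)}\le C\mathcal E_J^\kappa .$$
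*If moreover $\rho>0$ on $\overline\Omega$ and $u_1=u_2$ on $\Sigma$, then $\|f\|_{L^2(\Omega)}\le C\mathcal E_J$.*

*For fixed $A_1$, $\theta$, $K$ and geometry, the constants are uniform when $u_1$, $u_2$ and the coefficient of $A_2$ range over bounded subsets of $C^\infty$.*

**Remark 1.3.** Theorem 1.1 has no counterpart for a general source $f(x)R(x,t)$. Let $b=1-|x|^2$, and let $f=e^{-1/b}$ for $b>0$ and $f=0$ elsewhere. Then $w=t^2b^4f/2$ has zero initial data and vanishes outside the unit ball. It solves $(\partial_t^2-\Delta)w=fR$, where
$$R=b^4-\tfrac12t^2e^{1/b}\Delta(b^4e^{-1/b})$$
is a polynomial. Yet all zeros of $R(\cdot,0)=b^4$ are of product type. Our proof uses the fact that, in a coefficient problem, $R$ itself solves a wave equation.

**Remark 1.4.** Some condition on $a$ is necessary, as $u_1=u_2=0$ shows. We do not claim that admissibility is optimal. Our results say nothing about flat zeros, or about zeros such as that of $x_1^2+x_2^4$.

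## 2. Analysis of the initial traces

### 2.1. A recursion formula

Put $A:=A_1$ and $w:=u_1-u_2$. For the potential, let $R:=u_2$ and $\tilde A:=A_2$. For the speed, let $R:=\Delta_gu_2$ and $\tilde Av:=\Delta_g(c_2^2v)$. In both cases
$$(\partial_t^2-A)w=fR,\qquad\partial_t^2R=\tilde AR.\tag{2.1}$$
The initial data are $(0,0)$ for $w$ and $(a,0)$ for $R$. All odd time derivatives of $w$ and $R$ therefore vanish at $t=0$. Their even extensions to $[-T,T]$ are smooth and satisfy (2.1).

Set $a_j:=\tilde A^ja=\partial_t^{2j}R(\cdot,0)$, and define
$$\mathcal L_0:=0,\qquad\mathcal L_{j+1}v:=A\mathcal L_jv+a_jv=\sum_{i=0}^jA^{j-i}(a_iv).\tag{2.2}$$
Differentiating (2.1) in time gives
$$w_j:=\partial_t^{2j}w(\cdot,0)=\mathcal L_jf.\tag{2.3}$$

### 2.2. Determination at the boundary

**Lemma 2.1.** *Suppose that $w$ has zero Cauchy data on $\Sigma$. Let $\Gamma'\subset\Gamma$ be an open set at no point of which $a$ is flat. Then $f$ is flat on $\Gamma'$.*

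*Proof.* Suppose not, and let $r$ be the distance to the boundary. Choose successively the first normal derivatives of $f$ and of $a$ that do not vanish identically, shrinking $\Gamma'$ each time. On a nonempty open part of $\Gamma'$ we obtain
$$f=f_*r^k+O(r^{k+1}),\qquad a=a_*r^m+O(r^{m+1}),$$
where $k,m\ge0$ and $f_*,a_*$ are nowhere zero functions on the boundary.

Let $\alpha,\tilde\alpha>0$ be the coefficients of $\partial_r^2$ in $A,\tilde A$ at $r=0$. Put $l_j=k+m+2-2j$. Then
$$a_jf=\gamma_ja_*f_*r^{l_j-2}+O(r^{l_j-1}),$$
where $\gamma_j=\tilde\alpha^jm!/(m-2j)!$ for $2j\le m$, and $\gamma_j=0$ otherwise.

We claim that $w_j=-\beta_ja_*f_*r^{l_j}+O(r^{l_j+1})$ with $\beta_j\ge0$. Every $w_j$ is $O(r^2)$, so the claim holds with $\beta_j=0$ when $l_j\le1$. For $l_j\ge2$ we use downward induction on $j$. Comparing powers of $r$ in $Aw_j=w_{j+1}-a_jf$ proves the claim, with
$$\beta_j=\frac{\beta_{j+1}+\gamma_j}{\alpha\,l_j(l_j-1)}.$$
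Since $\gamma_0=1$, we find $\beta_0>0$. This contradicts $w_0=0$. ∎

## 3. Carleman estimates

Extend $a$, $\rho$ and all coefficients smoothly across $\partial\Omega$. Choose a bounded neighborhood $\mathcal O$ of $D$ in $\mathbb R^n$ such that (1.2) holds on $\overline{\mathcal O}$ and $\overline{\mathcal O}\cap\partial\Omega\subset\Gamma$. If $v$ is smooth and supported in $\overline\Omega$, then $\mathcal L_jv$ does not depend on these extensions.

### 3.1. Second order operators

Define
$$\psi:=\rho(x)-t^2,\qquad\varphi:=e^{\gamma\psi},\qquad\phi:=\varphi(\cdot,0)=e^{\gamma\rho}.$$

**Proposition 3.1.** *For $\gamma$ large there are $C,s_0>0$ such that, for $s\ge s_0$,*
$$s^{3/2}\|e^{s\varphi}v\|+s^{1/2}\|e^{s\varphi}\nabla_{x,t}v\|\le C\|e^{s\varphi}(\partial_t^2-A)v\|,\quad v\in H_0^2(\mathcal O\times(-T,T)),\tag{3.1}$$
$$\sum_{|\beta|\le2}s^{3/2-|\beta|}\|\partial^\beta(e^{s\phi}v)\|\le C\|e^{s\phi}Av\|,\quad v\in C_c^\infty(\mathcal O).\tag{3.2}$$

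*Proof.* These are Hörmander's estimates for strongly pseudoconvex weights [H, Theorem 28.2.3 and Proposition 28.3.3]. We check the hypothesis.

For the Lorentzian metric $\mathfrak g-dt^2$, strong pseudoconvexity of the level sets of $\psi$ means that
$$\operatorname{Hess}\psi(X,X)+\tau^2\operatorname{Hess}\psi(\nabla\psi,\nabla\psi)>0$$
whenever $X+i\tau\nabla\psi$ is nonzero, null and orthogonal to $\nabla\psi$. These constraints force $X$ and $\tau\nabla\psi$ to be null. By (1.2), $\operatorname{Hess}\psi$ is positive on nonzero null vectors. This gives (3.1).

For $A$, the hypothesis holds because $\phi$ is strictly convex and $d\phi\ne0$. The terms with $|\beta|=2$ in (3.2) follow from the others by the elliptic $H^2$ estimate. ∎

We fix such a $\gamma$. Near any $p\in D$ there are *adapted coordinates* $(x',y)$, centered at $p$, in which $y=\phi(p)-\phi$ and $x'$ is constant along the $\mathfrak g$-gradient lines of $\phi$. Let $U\Subset\mathcal O$ be a small coordinate neighborhood. In these coordinates we use the measure $dx'dy$ and put
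$$A_s:=e^{-sy}Ae^{sy},\qquad\lambda:=s^{3/4},\qquad\Lambda:=(\lambda^2-\partial_y^2)^{1/2},\qquad|W|_r:=\|\Lambda^rW\|_{L^2(\mathbb R^n)}.$$
For even $r\ge0$, $\Lambda^r$ is a differential operator. Leibniz' formula gives, for smooth $e$,
$$\|[\Lambda^r,e]W\|\le C_{r,e}\lambda^{-1}|W|_r,\qquad W\in C_c^\infty(U).\tag{3.3}$$

Estimate (3.2) loses a factor $s^{1/2}$ on second derivatives. The next lemma shows that there is no loss in the direction $y$.

**Lemma 3.2.** *For $W\in C_c^\infty(U)$ and $s$ large,*
$$s\|\partial_yW\|+\|\partial_y^2W\|\le C\|A_sW\|.\tag{3.4}$$
*Moreover, there is $C_0$, independent of $r$, such that for every even $r\ge0$ and all $s\ge s(r)$,*
$$|W|_{r+2}\le C_0|A_sW|_r.\tag{3.5}$$

*Proof.* Up to a positive factor and lower order terms, $A$ equals $\partial_y^2+\nabla'\cdot H\nabla'$. Here $\nabla'=\nabla_{x'}$ and $H$ is positive definite. Put $Q=(\partial_y+s)^2+\nabla'\cdot H\nabla'$. By (3.2),
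$$\|QW\|+s^{1/2}\|\nabla W\|\le C\|A_sW\|.$$
Integration by parts gives
$$\langle QW,\partial_yW\rangle=2s\|\partial_yW\|^2+\tfrac12\int(\partial_yH)\nabla'W\cdot\nabla'W,$$
$$\langle QW,\partial_y^2W\rangle=\|\partial_y^2W\|^2-s^2\|\partial_yW\|^2+\int\partial_y(H\nabla'W)\cdot\nabla'\partial_yW.$$
Multiplying the first identity by $s$ bounds $s\|\partial_yW\|$. Since $H>0$, the last integral is at least $-C\|\nabla W\|^2$. The second identity therefore bounds $\|\partial_y^2W\|$, which proves (3.4).

Write $\|W\|_{2,s}=\sum_{|\beta|\le2}s^{2-|\beta|}\|\partial^\beta W\|$. From (3.2) and (3.4),
$$|W|_2+s^{-1/2}\|W\|_{2,s}\le C_0\|A_sW\|.$$
Apply this to $\Lambda^rW$. By (3.3), $\|[A_s,\Lambda^r]W\|\le C_rs^{-3/4}\|\Lambda^rW\|_{2,s}$. This term is absorbed for $s\ge s(r)$. ∎

### 3.2. Zeros of nodal type

**Proposition 3.3.** *Let $K\subset D$ be compact, and let all zeros of $a$ in $K$ be of nodal type and of order at most $m$, where $m\ge1$. Put $N=m+n$. For $s$ large and all smooth $v$ supported in $K$,*
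$$s\|e^{s\phi}v\|\le C\|e^{s\phi}\mathcal L_{N+1}v\|.$$
*The constants are uniform when the coefficients of $\tilde A$ are bounded in $C^\infty$.*

We first measure the size of $a$ at scale $h$ by
$$a^{[h]}(x):=\sum_{|\beta|\le m}h^{|\beta|}|\partial^\beta a(x)|.$$
For $x\in K$, $0<r\le1$, $|z|\le M$ and $h$ small, the definition and Taylor's formula give
$$a^{[h]}(x)\ge ch^m,\qquad a^{[rh]}(x)\ge r^ma^{[h]}(x),\qquad h^{|\beta|}|\partial^\beta a(x+hz)|\le C_{\beta,M}a^{[h]}(x).\tag{3.6}$$

Near a point of $K$, let $\mathcal I_k$ be the ideal of smooth functions on $\overline\Omega$ generated by the derivatives of $a$ of order at most $k$. We have $\Delta_ga\in\mathcal I_1$. Hence $\partial^\beta\Delta_ga\in\mathcal I_{|\beta|+1}$ and $\tilde A\mathcal I_k\subset\mathcal I_{k+1}$. In particular $a_j\in\mathcal I_j$, and by compactness
$$|a_j|\le C_jh^{-j}a^{[h]},\qquad|\partial^\beta\Delta_ga|\le C_\beta h^{-|\beta|-1}a^{[h]}\quad\text{on }K.\tag{3.7}$$

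If $x_k\in K$ and $\ell_k\to0$, then along a subsequence
$$a(x_k+\ell_kz)/a^{[\ell_k]}(x_k)\longrightarrow P(z)\quad\text{in }C^\infty_{\rm loc}(\mathbb R^n).\tag{3.8}$$
Derivatives of order greater than $m$ tend to zero, so $P$ is a polynomial. It is nonzero because $\sum_{|\beta|\le m}|\partial^\beta P(0)|=1$. By the second bound in (3.7), it is harmonic for the constant metric $g(\lim x_k)$.

The next lemma rests on a classical divisibility property of harmonic polynomials; see [BC, LM].

**Lemma 3.4.** *Let $P\ne0$ be a polynomial that is harmonic for a constant metric. Let $A_\infty$ be a homogeneous second order elliptic operator with constant coefficients. If $G$ is continuous, $|G(z)|\le C|z|^{1/2}$ and $A_\infty^N(PG)=0$ in $\mathbb R^n$, then $G=0$.*

*Proof.* The Fourier transform of $PG$ is supported at the origin. Thus $PG$ is a polynomial, and it vanishes on the real zeros of $P$. After a linear change of variables we may assume $\Delta P=0$.

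Suppose that $P=P_1P_2$ with $P_1\ge0$ nonconstant, and denote top degree parts by a star. The spherical harmonic $P^*$ is orthogonal to polynomials of lower degree. This gives the contradiction
$$0=\int_{\mathbb S^{n-1}}P^*P_2^*=\int_{\mathbb S^{n-1}}P_1^*(P_2^*)^2>0.$$
So $P$ has no repeated factor, and each irreducible factor changes sign.

An irreducible real polynomial that changes sign divides every polynomial vanishing on its real zeros [BCR, Theorem 4.5.1]. Hence $P$ divides $PG$, and $G$ is a polynomial. The bound on $G$ forces $G=0$. ∎

We now show that $v$ cannot concentrate on the nodal set. The blow-up argument follows the pattern of Simon [Si], used for ratios of elliptic solutions in [TTV].

**Lemma 3.5.** *For $h$ small, $x_0\in K$ and smooth $v$ supported in $K$,*
$$a^{[h]}(x_0)|v(x_0)|\le Ch^{-n/2}\left(\|av\|_{L^2(B(x_0,h))}+h^{2N}\|\mathcal L_{N+1}v\|_{L^2(B(x_0,h))}\right).\tag{3.9}$$

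*Proof.* *First part: reduction.* We may assume $v(x_0)\ne0$. Put $\mu=m+n/2$ and $d(x)=1-|x-x_0|/h$. Let $\bar x$ maximize $d^\mu|v|$ on $B(x_0,h)$, and set $\bar h=hd(\bar x)/2$. Then $|v|\le2^\mu|v(\bar x)|$ on $B(\bar x,\bar h)\subset B(x_0,h)$. Moreover, by (3.6),
$$h^{n/2}a^{[h]}(x_0)|v(x_0)|\le C\bar h^{n/2}a^{[\bar h]}(\bar x)|v(\bar x)|.$$
It therefore suffices to prove (3.9) when $v(x_0)=1$ and $|v|\le2^\mu$ on $B(x_0,h)$.

If this fails, there is a sequence of such triples $(v,x_0,h)$ with $h\to0$ and
$$\|av\|_{L^2(B(x_0,h))}+h^{2N}\|\mathcal L_{N+1}v\|_{L^2(B(x_0,h))}=o\big(h^{n/2}a^{[h]}(x_0)\big).\tag{3.10}$$
We omit the sequence index and pass to subsequences freely. The functions $a_j$, $j\ge1$, may vary along the sequence, subject to (3.7). Put $V(z)=v(x_0+hz)$ and
$$\mathsf H=\sup_{\substack{|z_1|,|z_2|<1\\ z_1\ne z_2}}\min(1-|z_1|,1-|z_2|)^{1/2}\,\frac{|V(z_1)-V(z_2)|}{|z_1-z_2|^{1/2}}.$$
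If $\mathsf H$ stays bounded, then $V$ converges locally uniformly in the unit ball to a function $V_\infty$ with $V_\infty(0)=1$. But (3.8) and (3.10) give $PV_\infty=0$, which is impossible. Thus $\mathsf H\to\infty$.

*Second part: rescaling.* Choose $z_1,z_2$ realizing at least half of the supremum, labeled so that $V(z_1)\ne0$. Set
$$r=|z_1-z_2|,\qquad\delta=\min(1-|z_1|,1-|z_2|),\qquad\omega=|V(z_1)-V(z_2)|.$$
Since $2^{\mu+1}\ge\omega\ge\frac12\mathsf H(r/\delta)^{1/2}$, we have $r/\delta\to0$ and eventually $\omega\ge r^{1/2}$.

Let $x_*=x_0+hz_1\in K$ and $\ell=hr$, and define
$$G(z)=\omega^{-1}\big(v(x_*+\ell z)-v(x_*)\big),\qquad|z|\le\delta/(2r).$$
The $C^{1/2}$ seminorm of $G$ is at most $2\sqrt2$. Also $G(0)=0$, and $|G|=1$ at a point of the unit sphere. So $G$ converges locally uniformly to some $G_\infty\not\equiv0$ with $|G_\infty(z)|\le2\sqrt2|z|^{1/2}$.

*Third part: the limit equation.* By (2.2),
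$$A^N\big(a(v-v(x_*))\big)=\mathcal L_{N+1}v-v(x_*)A^Na-\sum_{j=1}^NA^{N-j}(a_jv).$$
Multiply by $\ell^{2N}/(\omega a^{[\ell]}(x_*))$ and substitute $x=x_*+\ell z$. The coefficients of $\ell^2A$ converge in $C^\infty_{\rm loc}$ to those of a homogeneous elliptic operator $A_\infty$. By (3.8), the left side tends to $A_\infty^N(PG_\infty)$ in distributions.

Consider the right side on a bounded set of $z$.

- By (3.6), $a^{[\ell]}(x_*)\ge cr^ma^{[h]}(x_0)$. So (3.10) bounds the $L^2$ norm of the first term by $Cr^{2N-n/2-m-1/2}$.
- The second term is $O(\ell^{2N-m}r^{-1/2})$.
- By (3.6) and (3.7), the $j$-th term of the sum is $(\ell^2A)^{N-j}$ applied to a function bounded by $C\ell^j/\omega\le Cr^{1/2}$.

Since $\ell\le r\to0$, all these terms tend to zero in distributions. Lemma 3.4 gives $G_\infty=0$, a contradiction. ∎

*Proof of Proposition 3.3.* Put $h=1/s$, $F=e^{s\phi}v$ and $W_j=e^{s\phi}\mathcal L_jv$, so that $W_1=aF$. The weight $e^{s\phi}$ varies by a bounded factor on balls of radius $h$. Square (3.9), multiply by $e^{2s\phi(x_0)}$ and integrate over $K$. This gives
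$$\|a^{[h]}F\|\le C\big(\|W_1\|+s^{-2N}\|W_{N+1}\|\big).$$
By (2.2) and (3.2), $\|W_j\|\le Cs^{-3/2}(\|W_{j+1}\|+\|a_jF\|)$. Iterating and using (3.7), we get
$$\|W_1\|\le Cs^{-3N/2}\|W_{N+1}\|+C\sum_{j=1}^Ns^{-j/2}\|a^{[h]}F\|.$$
For large $s$ the sum is absorbed. Since $a^{[h]}\ge cs^{-m}$ on $K$, we conclude that $s^{3N/2-m}\|F\|\le C\|W_{N+1}\|$. ∎

### 3.3. Zeros of product type

Here $a_j$ may vanish to an order $2j$ less than $a$, so (3.7) fails. The small factor needed for absorption comes instead from the constant in a high order Hardy inequality.

**Lemma 3.6.** *For $r\ge2$, every real function $y_0(x')$ and $W\in C_c^\infty(\mathbb R^n)$,*
$$|W|_{r-1}\le(2r-2)^{-1/2}\,|(y-y_0(x'))W|_r.$$

*Proof.* Fix $x'$ and translate so that $y_0=0$. Let $\hat W(\eta)$ be the Fourier transform in $y$, and put $\mu=\lambda^2+\eta^2$ and $k=2r-2$. Since $(\eta\mu^{r-1})'=\mu^{r-1}+k\eta^2\mu^{r-2}$, integration by parts gives
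$$0\le\int\mu^r\big|\hat W'+k\eta\mu^{-1}\hat W\big|^2d\eta=\int\mu^r|\hat W'|^2d\eta-k\int\mu^{r-1}|\hat W|^2d\eta.$$
Now integrate in $x'$. ∎

**Proposition 3.7.** *Let $p\in D$ be a zero of $a$, with $a=b_1\cdots b_m$ near $p$. Suppose that*
$$b_i(p)\ne0\quad\text{or}\quad\langle d\rho,db_i\rangle_{\mathfrak g}(p)\ne0,\qquad i=1,\dots,m.\tag{3.11}$$
*Then there are a neighborhood $U$ of $p$ and an integer $N$ such that*
$$s\|e^{s\phi}v\|\le C\|e^{s\phi}\mathcal L_{N+1}v\|$$
*for $s$ large and all $v\in C_c^\infty(U)$ supported in $\overline\Omega$.*

*Proof.* Extend the $b_i$ smoothly and use adapted coordinates. Collect the nonvanishing factors, and let $m$ now denote the number of remaining ones. By the implicit function theorem,
$$a=e\,\Pi,\qquad\Pi=\prod_{i=1}^m(y-y_i(x')),$$
with $e$ smooth and nonvanishing on $\overline U$.

For $I\subset\{1,\dots,m\}$, let $\Pi_I$ be the product with the factors indexed by $I$ omitted. Leibniz' formula gives $a_j=\sum_{|I|\le2j}e_{j,I}\Pi_I$ with smooth $e_{j,I}$.

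Let $N\ge\max(m,2)$, $F=e^{-sy}v$ and $W_j=e^{-sy}\mathcal L_jv$. Below, $s$ is large depending on $N$, whereas $C$, $C_0$ and $C_j$ do not depend on $N$. We have $W_1=aF$ and $A_sW_j=W_{j+1}-a_jF$. Applying (3.5) $N$ times yields
$$|aF|_{2N}\le C_0^N\|W_{N+1}\|+\sum_{j=1}^NC_0^j|a_jF|_{2N-2j}.\tag{3.12}$$
By (3.3), $|\Pi F|_{2N}\le C|aF|_{2N}$. By (3.3) and Lemma 3.6,
$$|a_jF|_{2N-2j}\le C_j\sum_{|I|\le2j}\lambda^{|I|-2j}|\Pi_IF|_{2N-|I|}\le C_j\sum_{|I|\le2j}\lambda^{|I|-2j}N^{-|I|/2}|\Pi F|_{2N}.$$

Terms with $|I|=2j$ occur only for $j\le m/2$, and they carry the factor $N^{-j}$. Every other term carries a negative power of $\lambda$. The sum in (3.12) is thus at most
$$\big(CN^{-1}+C'(N)\lambda^{-1}\big)|aF|_{2N}.$$
We absorb it by choosing first $N$, then $s$, large. Lemma 3.6 finally gives
$$s\|F\|\le\lambda^{2N-m}\|F\|\le|F|_{2N-m}\le|\Pi F|_{2N}\le CC_0^N\|W_{N+1}\|.\qquad∎$$

### 3.4. Zeros of ordinary type

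For these zeros we shall only need functions supported in a cone.

**Proposition 3.8.** *Let $p\in D$ be an ordinary zero of order $m$, and let $M>0$. Use adapted coordinates $x=(x',y)$ on a small neighborhood $U$ of $p$. For $\tau$ large and all $v\in C_c^\infty(U)$ supported in $\{|x|\le My\}$,*
$$\tau^{1/2}\|y^{-\tau}v\|\le C\|y^{-\tau}\mathcal L_{m+1}v\|.$$

*Proof.* *First part: a singular weight.* Let $V\in C_c^\infty(U)$ be supported in $\{y\ge0\}$. It is flat on $y=0$, so all integrals below converge. By (3.4), for $s=s_0+\sigma$ with $s_0$ large and $\sigma>0$,
$$\sigma^2\|e^{-sy}(\partial_yV-sV)\|^2\le C\|e^{-sy}AV\|^2.$$
Multiply by $\sigma^{2\tau-1}$ and integrate in $\sigma$. On the right we use
$$\int_0^\infty\sigma^{2\tau-1}e^{-2\sigma y}d\sigma=\Gamma(2\tau)(2y)^{-2\tau},\tag{3.13}$$
where $\Gamma(\cdot)$ is Euler's function. On the left, the formula for the variance of the gamma distribution gives
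$$\min_{b\in\mathbb R}\int_0^\infty(b-\sigma)^2\sigma^{2\tau+1}e^{-2\sigma y}d\sigma=\Gamma(2\tau+3)(2y)^{-2\tau-4}.$$
Since $e^{-2s_0y}$ is bounded above and below on $U$, we obtain $\tau^{3/2}\|y^{-\tau-2}V\|\le C\|y^{-\tau}AV\|$ for $\tau\ge1$.

Integrating $y^{-2\tau-2}VAV$ by parts gives
$$\|y^{-\tau-1}\nabla V\|^2\le C\|y^{-\tau-2}V\|\|y^{-\tau}AV\|+C\tau^2\|y^{-\tau-2}V\|^2.$$
Therefore
$$\tau^{3/2}\|y^{-\tau-2}V\|+\tau^{1/2}\|y^{-\tau-1}\nabla V\|\le C\|y^{-\tau}AV\|.\tag{3.14}$$

*Second part: division by $a$.* For $F\in C_c^\infty(U)$, integration by parts gives
$$\int|x|^2|\nabla a|^2F^2=2\int|x|^2F\,\nabla a\cdot\nabla(aF)+\int aF^2\,\nabla\cdot(|x|^2\nabla a).$$
At an ordinary zero, $|\nabla a|$ is comparable to $|x|^{m-1}$, and $|\nabla\cdot(|x|^2\nabla a)|\le C|x|^m$. Hence
$$\||x|^mF\|\le C\big(\||x|\nabla(aF)\|+\|aF\|\big).$$
Take $F=y^{-\tau}v$ and write $v_j=\mathcal L_jv$. On the cone, $|x|$ and $y$ are comparable. Using (3.14) with $\tau-2$ in place of $\tau$, we get
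$$\|y^{m-\tau}v\|\le C\big(\tau\|y^{-\tau}v_1\|+\|y^{1-\tau}\nabla v_1\|\big)\le C\tau^{-1/2}\|y^{2-\tau}Av_1\|.\tag{3.15}$$

*Third part: iteration.* On the cone, $y^{2j}|a_j|\le C_jy^m$. For $1\le j\le m$ and $\tau$ large, (2.2) and (3.14) therefore give
$$\|y^{2j-\tau}Av_j\|\le\|y^{2j-\tau}v_{j+1}\|+C\|y^{m-\tau}v\|,\qquad\|y^{2j-\tau}v_{j+1}\|\le\|y^{2j+2-\tau}Av_{j+1}\|.$$
Inserting these successively in (3.15) yields
$$\|y^{m-\tau}v\|\le C\tau^{-1/2}\big(\|y^{2m-\tau}v_{m+1}\|+\|y^{m-\tau}v\|\big).$$
Absorb the last term, use $y^{2m}\le Cy^m$, and replace $\tau$ by $\tau+m$. ∎

## 4. Inverse problem

### 4.1. A preliminary estimate

The hyperbolic estimate controls every trace $w_j$ by the weighted $L^2$ norm of $f$. No derivative of $f$ appears, because $f$ is independent of time. Put $d_\varepsilon:=e^{\gamma\varepsilon}$.

**Lemma 4.1.** *For every $j\ge1$ and $\varepsilon>0$, and for $s$ large,*
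$$\|e^{s\phi}w_j\|_{L^2(D_\varepsilon)}\le C\left(\|e^{s\phi}f\|_{L^2(D)}+e^{sd_\varepsilon}\|\partial_t^{2j-1}w\|_{H^1(D\times(0,T))}+e^{Cs}\mathcal E_j\right).\tag{4.1}$$

*Proof.* Let $z=\partial_t^{2j-1}w$. Let $\chi$ be a smooth function of $\psi$, equal to $1$ for $\psi\ge\varepsilon$ and to $0$ for $\psi\le\varepsilon/2$. Its support in $\overline\Omega\times[-T,T]$ is a compact subset of $D\times(-T,T)$.

By the trace theorem, there is a function $E$ with the same lateral Cauchy data as $\chi z$ and with $\|E\|_{H^2}\le C\mathcal E_j$. We may take it compactly supported in $(\mathcal O\cap\overline\Omega)\times(-T,T)$. Then $Z=\chi z-E$, extended by zero, belongs to $H_0^2(\mathcal O\times(-T,T))$. In $\Omega\times(-T,T)$ it satisfies
$$(\partial_t^2-A)Z=\chi f\,\partial_t^{2j-1}R+[\partial_t^2-A,\chi]z-(\partial_t^2-A)E.$$
We have $\varphi\le\phi$, and the commutator is supported where $\varphi\le d_\varepsilon$. So $\|e^{s\varphi}(\partial_t^2-A)Z\|$ is bounded by the right side of (4.1).

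As in [IY1], multiply $(\partial_t^2-A)Z$ by $2e^{2s\varphi}\partial_tZ$ and integrate over $t<0$. Together with (3.1), this gives
$$\|e^{s\phi}\partial_tZ(\cdot,0)\|^2\le C\left(\|e^{s\varphi}(\partial_t^2-A)Z\|^2+s\|e^{s\varphi}\nabla_{x,t}Z\|^2+\|e^{s\varphi}Z\|^2\right)\le C\|e^{s\varphi}(\partial_t^2-A)Z\|^2.$$
Finally, $\partial_tZ(\cdot,0)=w_j-\partial_tE(\cdot,0)$ on $D_\varepsilon$, and $\|\partial_tE(\cdot,0)\|\le C\mathcal E_j$. ∎

### 4.2. Proof of Theorem 1.1

Put $S=D\cap\operatorname{supp}f$ and suppose that $\max_S\rho>0$. We derive a contradiction in three steps.

*Step 1: choice of the weight.* Adding to $\rho$ a $C^2$-small function, compactly supported in $\{\rho>0\}$, preserves $D$ and (1.2). All modifications below are of this kind.

Let $p$ maximize $\rho$ on $S$. Subtract a small multiple of $|x-p|^2$, multiplied by a cutoff equal to $1$ near the set of maximum points. This makes $p$ the only maximum point and leaves $d\rho(p)$ unchanged. The maximum points of any further small perturbation are then close to $p$. Let $\zeta$ denote a cutoff supported near $p$ and equal to $1$ in a smaller neighborhood.

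We arrange that one of the following holds.

1. Either $a(p)\ne0$, or $p$ is of nodal type.
2. The point $p$ is of product type, and (3.11) holds.
3. The point $p$ is ordinary, and $|x-p|\le M(\rho(p)-\rho(x))$ for $x\in S$ near $p$.

Suppose that $p$ is of product type and that (3.11) fails for an index $i$. We tilt the weight, in the spirit of Bony's arguments on normals to closed sets [Bo]. Let $p'$ maximize $\rho'=\rho+\delta\zeta b_i$ on $S$, with $\delta>0$ small. If $b_i(p')=0$, then
$$\rho(p')=\rho'(p')\ge\rho'(p)=\rho(p).$$
In that case $p'=p$, and $\langle d\rho',db_i\rangle_{\mathfrak g}(p)=\delta|db_i(p)|_{\mathfrak g}^2\ne0$. So, whether or not $b_i(p')$ vanishes, the pair $(\rho',p')$ satisfies (3.11) for the index $i$.

Indices for which (3.11) already held retain this property, since $p'\to p$ as $\delta\to0$. Make $p'$ the only maximum point as before, and repeat. After at most $m$ repetitions we are in case 1 or case 2.

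Suppose that $p$ is ordinary. Consider the weights $\rho+\zeta\,\xi\cdot(x-p)$ for $|\xi|\le\delta$, with $\delta$ small. If one of them has a maximum point $p'\ne p$ on $S$, then $da(p')\ne0$. Making $p'$ the only maximum point puts us in case 1. Otherwise
$$\rho(x)+\xi\cdot(x-p)\le\rho(p)$$
for all $|\xi|\le\delta$ and all $x\in S$ near $p$. This is case 3, with $M=1/\delta$.

We keep the names $\rho$ and $p$, and apply Section 3 and Lemma 4.1 with the final weight.

*Step 2: localization.* Put $y=\phi(p)-\phi$ and $\varepsilon=\rho(p)/2$. Choose a small neighborhood $U$ of $p$ such that $\overline U\cap\overline\Omega\subset D_\varepsilon$ and $a$ is nowhere flat in $U\cap\overline\Omega$. By Lemma 2.1, the extension of $f$ by zero is smooth in $U$.

Let $v=\zeta f$, where now $\zeta\in C_c^\infty(U)$ equals $1$ near $p$. By (2.3), the functions $v-f$ and $\mathcal L_jv-w_j$ are bounded on $D$ and vanish outside a compact subset of $S\setminus\{p\}$. On that subset $y$ has a positive lower bound. Also $d_\varepsilon<\phi(p)$ and $\mathcal E_j=0$. Dividing (4.1) by $e^{s\phi(p)}$, we find $\eta>0$ such that, for each $j$ and all large $s$,
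$$\|e^{-sy}\mathcal L_jv\|\le C_j\big(\|e^{-sy}v\|+e^{-s\eta}\big).\tag{4.2}$$

*Step 3: absorption.* In case 1, apply Proposition 3.3 with $K=\overline U\cap\overline\Omega$. In case 2, apply Proposition 3.7. Combined with (4.2), either one gives
$$s\|e^{-sy}v\|\le C\big(\|e^{-sy}v\|+e^{-s\eta}\big).$$
Thus $\|e^{s(\eta-y)}v\|$ stays bounded as $s\to\infty$, and $v=0$ in $\{y<\eta\}$.

In case 3, $v$ is supported in a cone as in Proposition 3.8. Square (4.2) with $j=m+1$, multiply by $(s-s_0)^{2\tau-1}$, and integrate over $s>s_0$. By (3.13),
$$\|y^{-\tau}\mathcal L_{m+1}v\|\le C\big(\|y^{-\tau}v\|+\eta^{-\tau}\big),$$
with $C$ independent of $\tau$. Proposition 3.8 shows that $\|(\eta/y)^\tau v\|$ stays bounded as $\tau\to\infty$. Again $v=0$ in $\{y<\eta\}$.

In every case $f$ vanishes near $p$. This contradicts $p\in\operatorname{supp}f$. ∎

### 4.3. Proof of Theorem 1.2

*Hölder stability.* Let $\zeta$ be a smooth function of $\rho$, equal to $0$ for $\rho\le\varepsilon$ and to $1$ for $\rho\ge2\varepsilon$. Since $f$ is flat on $\Gamma$, the extension of $v=\zeta f$ by zero is smooth and supported in $K$.

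Where $\rho>2\varepsilon$, we have $v=f$ and $\mathcal L_Jv=w_J$. Elsewhere in $D$ these functions are uniformly bounded, and $\phi\le d_{2\varepsilon}$. Proposition 3.3 and Lemma 4.1 give
$$s\|e^{s\phi}v\|\le C\big(\|e^{s\phi}v\|+e^{sd_{2\varepsilon}}+e^{Cs}\mathcal E_J\big).$$
After absorption, for all large $s$,
$$\|f\|_{L^2(D_{3\varepsilon})}\le C\big(e^{-bs}+e^{C_1s}\mathcal E_J\big),\qquad b:=d_{3\varepsilon}-d_{2\varepsilon}>0.$$
For small $\mathcal E_J>0$, choose $s=|\log\mathcal E_J|/(b+C_1)$. This gives the estimate with $\kappa=b/(b+C_1)$. If $\mathcal E_J=0$, let $s\to\infty$. If $\mathcal E_J$ is not small, use the a priori bound on $f$. Replacing $\varepsilon$ by $\varepsilon/3$ proves the first assertion.

*Lipschitz stability.* Now $D=\overline\Omega$ and $\Gamma=\partial\Omega$. Choose $\varepsilon$ with $\rho\ge2\varepsilon$ on $\overline\Omega$. The function $z=\partial_t^{2J-1}w$ has zero Dirichlet data and initial data $(0,w_J)$. The energy estimate gives
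$$\|z\|_{H^1(\Omega\times(0,T))}\le C(\|w_J\|+\|f\|)\le Ce^{-sd_{2\varepsilon}}\big(\|e^{s\phi}w_J\|+\|e^{s\phi}f\|\big).$$
Insert this in (4.1) and absorb the term containing $w_J$. Proposition 3.3, applied to $v=f$, then yields
$$s\|e^{s\phi}f\|\le C\|e^{s\phi}w_J\|\le C\big(\|e^{s\phi}f\|+e^{Cs}\mathcal E_J\big).$$
Fixing one sufficiently large $s$ completes the proof. ∎
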